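\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Isothermic Weingarten surfaces in space-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give the local classification of the isothermic Weingarten surfaces in all $3$-dimensional space-forms. Besides constant mean curvature surfaces, surfaces of revolution, cones and Bonnet surfaces, there are exactly eight exceptional families, whose fundamental forms we find explicitly. Seven of them require the ambient space to be curved. The remaining one contains infinitely many real-analytic tori in the $3$-sphere with non-constant mean curvature and no continuous symmetry.
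\end{abstract}

\maketitle

\section{Introduction}

A surface is isothermic when it admits conformal curvature line coordinates, and it is Weingarten when its principal curvatures $k_1,k_2$ are functionally dependent. Constant mean curvature surfaces, surfaces of revolution and cones have both properties. So do the Bonnet surfaces, which can be bent without changing their principal curvatures \cite{Bonnet,Cartan,Chern}, and this remains true in every space-form \cite{BE,CL}. The question is which other surfaces are both isothermic and Weingarten.

In Euclidean space, the question goes back to Willgrod \cite{Willgrod} and was treated by Demartres \cite{Demartres}. We know of no answer for the sphere or for hyperbolic space. This article gives one, by an argument which is uniform in the ambient curvature $c$. Write
$$H=\tfrac12(k_1+k_2),\qquad G=\tfrac12(k_1-k_2).$$

\begin{theorem}\label{main}
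Let $f$ be an umbilic-free isothermic Weingarten surface in a $3$-dimensional space-form of curvature $c$. Near each point of an open dense subset, $f$ has constant mean curvature, or is a surface of revolution, a cone or a Bonnet surface, or else one of the following holds.
\begin{enumerate}
\item There are real constants $A\neq B$ with $AB=-c$ and
\begin{equation}\label{parabola}
H^2+AB=Ak_1+Bk_2.
\end{equation}
\item We have $c\neq0$ and, for a complex constant $C$ and a complex-valued function $t$,
$$G^2=C^2(t^2-1)^m\,t^{2n},$$
where $(m,n)$, $c$ and $H$ are given by one of the seven rows of Table \ref{table}.
\end{enumerate}
All eight relations are realised by isothermic surfaces outside the four classical classes. Relation \eqref{parabola} is so realised for every $c$, the first six rows for every $c\neq0$, and the last row for every $c<0$.
\end{theorem}

\begin{table}[ht]
$$\begin{array}{c|c|c|c}
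(m,n)&c&H&\delta\\ \hline
(1,0)&-C^2&Ct&0\\
(1,2)&-C^2&Ct^3&-9C\\
(1,-2)&-C^2&Ct^{-1}&-C\\
(3,0)&-4C^2&C(t^3-3t)&-9C\\
(3,-2)&-4C^2&C(t+t^{-1})&-C\\
(5,-2)&-64C^2&C(t^3-6t-3t^{-1})&-9C\\
(3,1)&-C^2/4&C\big((t^2-1)^2-\tfrac12\big)&-2C
\end{array}$$
\caption{The exceptional relations which require $c\neq0$. The constant $\delta$ enters the metric, see Theorem \ref{explicit}.}\label{table}
\end{table}

The first row describes flat surfaces. The second and the third read $(k_1k_2)^3+cH^4=0$ and $H^4+c\,k_1k_2=0$. In every case we determine the surfaces themselves: Theorem \ref{explicit} gives their fundamental forms in terms of elementary functions.

The classification is local, and we do not attempt to list the complete examples. We do show that exceptional surfaces can close up.

\begin{theorem}\label{tori}
The $3$-sphere contains infinitely many non-congruent immersed real-analytic isothermic tori which satisfy a relation \eqref{parabola}, have no umbilics and no continuous symmetry, and belong to none of the four classical classes.
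\end{theorem}

Here is the plan. The Codazzi equations can be integrated in terms of two functions of one variable, and the Gauss equation is then linear in these. This reduction is classical in Euclidean space. The associated homogeneous equation has a finite-dimensional, translation-invariant space of solutions, so the two functions are exponential polynomials. If the surface is not Bonnet, the principal curvatures are then forced to be meromorphic and periodic in a natural parameter. A study of their zeros and poles leaves finitely many possibilities.

No novelty is claimed for the case $c=0$, nor for the existence of flat isothermic surfaces. The tori of Theorem \ref{tori} have two families of spherical curvature lines. Isothermic tori with spherical curvature lines were constructed by Bernstein \cite{Bernstein}; what is at issue here is the Weingarten property.

\section{Isothermic Weingarten surfaces}

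\subsection{The classical examples}

Throughout, $f$ is a smooth umbilic-free isothermic surface in a space-form of curvature $c$. Thus there are local coordinates with
$$I=E(\D x^2+\D y^2),\qquad II=E(k_1\D x^2+k_2\D y^2),$$
which we label so that $G>0$. Writing $K=c+H^2-G^2$, the Gauss and Codazzi equations are
\begin{gather}
\Delta\log E=-2EK,\label{gauss}\\
G\,(\log EG)_x=H_x,\qquad G\,(\log EG)_y=-H_y.\label{codazzi}
\end{gather}
The surface is \emph{Weingarten} if $\D k_1\wedge\D k_2=0$.

\begin{definition}
We call $f$ a \emph{surface of revolution} if one family of its curvature lines consists of orbits of a one-parameter group of ambient isometries. We call it a \emph{cone} if it is ruled by geodesics which, in the projective model of the space-form, pass through a common point; this point need not belong to the space-form. We call it a \emph{Bonnet surface} if $1/(EG)$ is harmonic.
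\end{definition}

By a classical criterion (see \cite{Graustein} and, for space-forms, \cite{BE,CL}), the last condition holds exactly when $f$ locally admits a non-trivial one-parameter family of isometric deformations preserving $H$. Our proofs use only the definition.

\subsection{A linear form of the Gauss equation}

Let $f$ be Weingarten. We shall repeatedly discard closed nowhere dense sets and pass to smaller neighbourhoods, so that each function under discussion vanishes either identically or nowhere.

Suppose $\D H\neq0$. Then $G$ is a function of $H$. Define $w$ by $\D H=G\,\D w$ and regard $H$ and $G$ as functions of $w$, so that
$$H'=G.$$
Equations \eqref{codazzi} say that $\log EG+w$ depends only on $x$ and that $\log EG-w$ depends only on $y$. They are therefore equivalent to
$$EG=e^{X+Y},\qquad w=X-Y,$$
for functions $X(x)$ and $Y(y)$. If $X$ or $Y$ is constant, both fundamental forms are invariant under translation of one coordinate, and $f$ is a surface of revolution. Otherwise, take $X,Y$ as coordinates and write $X_x^2=p(X)$, $Y_y^2=q(Y)$. Then
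\begin{equation}\label{forms}
I=\frac{e^{X+Y}}{G}\Big(\frac{\D X^2}{p}+\frac{\D Y^2}{q}\Big),\qquad
II=HI+e^{X+Y}\Big(\frac{\D X^2}{p}-\frac{\D Y^2}{q}\Big).
\end{equation}
Introduce the functions
$$a=G'/G,\qquad\rho=K/G$$
of $w$ and, for a pair of functions $P(X),Q(Y)$, set
$$\cL(P,Q)=2a'(P+Q)+(a-1)P'-(a+1)Q'.$$
From $\log E=X+Y-\log G$ we get $\Delta\log E=-\frac12\cL(p,q)$. Hence \eqref{gauss} becomes
\begin{equation}\label{linear}
\cL(p,q)=4e^{X+Y}\rho.
\end{equation}
Conversely, functions $H'=G>0$ and a positive solution $(p,q)$ of \eqref{linear} define, through \eqref{forms}, an isothermic Weingarten surface.

\begin{proposition}\label{cones}
If $a$ is constant, then $f$ is a cone.
\end{proposition}
\begin{proof}
The left side of \eqref{linear} is annihilated by $\partial_X\partial_Y$, so $\rho''=\rho$. If $a=0$, then $\rho$ is a polynomial of degree $2$, which is impossible. So $H=h+G/a$, with $h$ constant, and
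$$\rho=(c+h^2)G^{-1}+2h/a+(a^{-2}-1)G.$$
As $G$ is a multiple of $e^{aw}$, we must have $a^2=1$ and $h=0$.

The two signs are treated alike, so let $a=1$. Then $k_2=0$ and $E$ depends only on $y$. Hence $I=\D\tau^2+\phi(\tau)^2\D x^2$, with $\phi''=-c\phi$. Realise the space-form as a quadric in $\R^4$ or, if $c=0$, as an affine hyperplane missing the origin. Then $f_{\tau\tau}=-cf$ and $\phi f_{\tau x}=\phi'f_x$. The non-zero vector $\phi'f-\phi f_\tau$ is therefore constant, and it represents a common point of the rulings.
\end{proof}

From now on, $a'\neq0$ and $a\neq\pm1$, and $(X,Y)$ ranges over a small rectangle.

\subsection{The homogeneous equation}

Let $\cK$ be the space of complex-valued pairs $(P,Q)$ with $\cL(P,Q)=0$. Set $T=\frac12(\partial_X+\partial_Y)$, acting on pairs by $T(P,Q)=\frac12(P',Q')$.

\begin{proposition}\label{kernel}
The space $\cK$ is $T$-invariant and has dimension at most $3$. The kernel of $T$ on $\cK$ is spanned by $(1,-1)$. Moreover,
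$$(1-T)(p,q)\in\cK,$$
and $f$ is Bonnet if and only if this element is a multiple of $(1,-1)$.
\end{proposition}
\begin{proof}
The coefficients of $\cL$ depend only on $X-Y$, so $T$ commutes with $\cL$. Since $T$ fixes the right side of \eqref{linear}, we get $(1-T)(p,q)\in\cK$. A constant pair lies in $\cK$ exactly when its entries add up to zero.

Suppose $(P,Q)\in\cK$ and $P(X_0)=Q(Y_0)=Q'(Y_0)=0$. Along $Y=Y_0$ we have $(a-1)P'+2a'P=0$, so $P=0$. Then $(a+1)Q'=2a'Q$, so $Q=0$. Hence $\dim\cK\leq3$.

The last assertion follows from
$$\Delta e^{-X-Y}=\big(p-\tfrac12p'+q-\tfrac12q'\big)e^{-X-Y}.$$
\end{proof}

It follows that $p$, $q$ and the entries of the elements of $\cK$ solve linear differential equations with constant coefficients, so they are exponential polynomials. It also follows that $\dim\cK\geq2$ whenever $f$ is not Bonnet.

On eigenvectors of $T$, the operator $\cL$ is given by
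\begin{equation}\label{eigen}
\cL(\alpha e^{2\nu X},\beta e^{2\nu Y})=2e^{\nu(X+Y)}\big((aS)'-\nu S\big),
\qquad S=\alpha e^{\nu w}+\beta e^{-\nu w}.
\end{equation}
We shall also need the result of differentiating $G\rho=c+H^2-G^2$, once and then again after division by $G$:
\begin{equation}\label{HG}
2H=2aG+\rho'+a\rho,\qquad 2(1-a'-a^2)\,G=(\rho'+a\rho)'.
\end{equation}
Note that $a'+a^2=1$ is equivalent to $G''=G$. In particular, $\rho=0$ implies $G''=G$.

\section{The exceptional surfaces}

In this section we assume that
$$\dim\cK\geq2.$$
We allow complex translations of $w$, made by adding opposite constants to $X$ and $Y$. They do not change the form of \eqref{forms} or \eqref{linear}.

\subsection{Meromorphy and periodicity}

\begin{lemma}\label{mero}
The functions $G$ and $H$ extend meromorphically to $\C$. After a translation of $w$,
\begin{equation}\label{Gform}
G=C\sinh^m(w/k)\cosh^n(w/k),\qquad k=m+n\neq0,
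\end{equation}
for integers $m,n$ and a constant $C\neq0$.
\end{lemma}
\begin{proof}
Suppose first that $T$ is nilpotent on $\cK$. Then $\cK$ contains a pair $(X+\alpha,-Y+\beta)$. After a translation, the equation for this pair is $(wa)'=0$, so $a=j/w$, with $j$ constant. If $T$ is not nilpotent, it has an eigenvalue $\nu\neq0$. Since $S''=\nu^2S$, formula \eqref{eigen} then gives
\begin{equation}\label{aS}
aS=S'/\nu+\text{constant},
\end{equation}
with $S=\alpha e^{\nu w}+\beta e^{-\nu w}\neq0$.

In both cases $a$ is a quotient of exponential polynomials. By \eqref{linear}, so is $\rho$. By \eqref{HG}, so is $G$, unless $G''=G$, when this is clear anyway. By \eqref{HG} again, so is $H$. Thus $G$ and $H$ are meromorphic of finite order, and all our identities extend to complex values of the variables.

In the nilpotent case, $G$ is a multiple of $w^j$, so $G$, $H$ and $\rho$ are rational. As $1-T$ is invertible on $\cK$, the pair $(p,q)$ differs by an element of $\cK$ from a pair $(\alpha e^{2X},\beta e^{2Y})$. Hence
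$$2\rho=\alpha e^w(a'+a-1)+\beta e^{-w}(a'-a-1).$$
This is rational only if $\alpha=\beta=0$. But then $G''=G$, a contradiction.

So \eqref{aS} holds. If $\alpha\beta=0$, then $a=\pm1+be^{\mp\nu w}$ with $b\neq0$, and $G$ has infinite order. Hence $\alpha\beta\neq0$ and, after a translation, $S$ is a multiple of $\sinh\nu w$. Put $k=2/\nu$. Then \eqref{aS} can be written as
\begin{equation}\label{aform}
a=\frac mk\coth\frac wk+\frac nk\tanh\frac wk,\qquad m+n=k.
\end{equation}
The numbers $m,n$ are residues of $G'/G$, hence integers.
\end{proof}

\begin{lemma}\label{periodic}
The function $H$ has period $\varpi=2\pi ik$, and $T$ is diagonalisable on $\cK+\C(p,q)$. Consequently, $(p,q)\in(\alpha e^{2X},\beta e^{2Y})+\cK$ for some constants $\alpha,\beta$, and
\begin{equation}\label{hazz}
(aS)'-S=2\rho,\qquad S=\alpha e^w+\beta e^{-w}.
\end{equation}
\end{lemma}
\begin{proof}
A pair $(P,0)\in\cK$ is zero. Indeed, $a$ has a simple pole at some $w_*$, and $2a'P+(a-1)P'$ has a double pole along $X-Y=w_*$ unless $P=0$. The same goes for pairs $(0,Q)$.

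Now $a$ has period $\varpi$. So, if $(P,Q)\in\cK$, then $(P(X+\varpi)-P(X),0)\in\cK$, and $P$ has period $\varpi$. So does $Q$. The entries of the elements of $\cK$ are therefore sums of pure exponentials.

By Proposition \ref{kernel}, $p$ is then a $\varpi$-periodic function plus a multiple of $Xe^{2X}$, and similarly for $q$. Evaluating \eqref{linear} on $X+Y=0$ gives $\rho=\rho_0+w\rho_1$, where $\rho_0,\rho_1$ have period $2\varpi$. On the other hand, $G$ has period $\varpi$, so $H-\kappa w$ has period $\varpi$ for some constant $\kappa$. Compare the coefficients of $w^2$ in $G\rho=c+H^2-G^2$, viewed as an identity of polynomials with periodic coefficients. This gives $\kappa=0$.

Thus $\rho$ has period $\varpi$. Since $e^\varpi=1$, equation \eqref{linear} shows that $(p(X+\varpi)-p(X),0)\in\cK$. So $p$, and likewise $q$, is a sum of pure exponentials, and $T$ is diagonalisable on $\cK+\C(p,q)$. The components of $(p,q)$ for eigenvalues other than $1$ lie in $\cK$. Now \eqref{hazz} follows from \eqref{linear} and \eqref{eigen}.
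\end{proof}

\begin{remark}
As an equation for $H$, \eqref{hazz} is of the kind found by Hazzidakis for Bonnet surfaces, see \cite{BE}. Our task is to find its solutions of the form \eqref{Gform}.
\end{remark}

\subsection{Zeros and poles}

\begin{lemma}\label{orders}
Let $G$ have order $j\neq0$ at $w_*$. Then either $j=\pm2$, or $j$ is odd and positive and $S(w_*)=0$.
\end{lemma}
\begin{proof}
Put $z=w-w_*$. By \eqref{aform}, $a$ is odd in $z$, with residue $j$. By \eqref{hazz}, $\rho$ has a pole of order exactly $2$ if $S(w_*)\neq0$, and it is holomorphic and odd in $z$ if $S(w_*)=0$.

If $j<0$, then $c+H^2-G^2$ has order $2j$. So $\rho$ has order $j$, and $j=-2$.

Let $j>0$ and write $H=H_0+H_1$, where $H_0$ is constant and $H_1$ has order $j+1$. If $S(w_*)\neq0$, then $c+H^2=G^2+G\rho$ has order $j-2$. Its order is also either $0$ or at least $j+1$, so $j=2$.

Finally, suppose that $S(w_*)=0$ and $j$ is even. Then $G$ is even, while $H_1$ and $G\rho$ are odd. Taking even parts in $G\rho=c+H^2-G^2$ shows that $H_1^2-G^2$ is constant. This is impossible, as it has order $2j$.
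\end{proof}

\begin{lemma}\label{list}
After a translation of $w$, we can write $G$ in the form \eqref{Gform} either with $(m,n)=(-2,0)$, or with $S=\delta\sinh w$, for a constant $\delta$, and with $(m,n)$ one of
$$(1,0),\ (1,2),\ (1,-2),\ (3,0),\ (3,2),\ (3,-2),\ (3,1),\ (5,-2).$$
\end{lemma}
\begin{proof}
Translation by $\pi ik/2$ interchanges $m$ and $n$. Also, the pairs $(m,m)$ and $(m,0)$ give the same function $G$, up to a constant factor.

If $m$ and $n$ are both even, Lemma \ref{orders} therefore leaves only $(2,0)$ and $(-2,0)$. The former is excluded by Lemma \ref{periodic}, because $\sinh^2(w/2)$ has no periodic primitive.

Otherwise, we may assume that $m$ is odd and positive, that $S=\delta\sinh w$, and that either $n\in\{0,\pm2\}$ or $n$ is odd with $0<n<m$. It remains to exclude the pairs with $m\geq5$ other than $(5,-2)$. For these, $k\geq5$ and $m+3n>0$. Also $\delta\neq0$, since $G''\neq G$. Expand
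$$a=\frac mw+a_1w+a_3w^3+\cdots,\qquad a_1=\frac{m+3n}{3k^2},\qquad a_3=-\frac{m+15n}{45k^4}.$$
By \eqref{hazz}, $2\rho=\delta(b_1w+b_3w^3+\cdots)$, where
$$b_1=2a_1+\frac{m-3}{3},\qquad b_3=4a_3+\frac23a_1+\frac{m-5}{30}.$$
Clearly $a_1,b_1>0$. As $m+15n\leq5(m+3n)$, we have $4a_3\geq-4a_1/(3k^2)$, so $b_3>0$ too.

With the notation of the previous proof at $w_*=0$, we have $c+H_0^2=0$. Hence $\rho=2H_0\chi+O(w^m)$, where $\chi=H_1/G$. From $\chi'+a\chi=1$ we get
$$\chi=\frac{w}{m+1}\Big(1-\frac{a_1w^2}{m+3}+\cdots\Big).$$
As $m\geq5$, comparing the two expansions of $\rho$ gives $(m+3)b_3+a_1b_1=0$, a contradiction.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{explicit}
Suppose $\dim\cK\geq2$. After a translation of $w$, the function $G$ has the form \eqref{Gform}, and $\cK$ consists of the pairs $(\Psi(X),-\Psi(Y))$ with
$$\Psi(X)=A_0+A_1e^{2X/k}+A_2e^{4X/k},\qquad A_1=0\ \text{ unless }\ n=0.$$
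Furthermore, one of the following holds.
\begin{enumerate}
\item We have $(m,n)=(-2,0)$, and there are constants $A,B$ with $AB=-c$ and $A-B=4C$ such that
\begin{gather*}
H=\tfrac12(A+B)-2C\coth(w/2),\\
p=Be^{2X}+\Psi(X),\qquad q=-Ae^{2Y}-\Psi(Y).
\end{gather*}
\item The data $(m,n)$, $c$, $H$, $\delta$ form a row of Table \ref{table}, with $t=\cosh(w/k)$, and
$$p=\tfrac12\delta e^{2X}+\Psi(X),\qquad q=-\tfrac12\delta e^{2Y}-\Psi(Y).$$
\end{enumerate}
Conversely, all these data satisfy $H'=G$ and \eqref{linear}.
\end{theorem}
\begin{proof}
We solve \eqref{hazz} in each case of Lemma \ref{list}.

Let $(m,n)=(-2,0)$ and put $z=\coth(w/2)$. Then $a=-z$, $G=C(z^2-1)$ and $H=h-2Cz$, with $h$ constant. Write $S=\gamma\cosh w+\delta\sinh w$. One finds $(aS)'-S=\frac12\gamma(z^2-1)-2S$. After multiplication by $G$, equation \eqref{hazz} therefore reads
\begin{multline*}
\tfrac12C\gamma(z^2-1)^2-2C\gamma(z^2+1)-4C\delta z\\
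=2(c+h^2)-8hCz+8C^2z^2-2C^2(z^2-1)^2.
\end{multline*}
This holds if and only if $\gamma=-4C$, $\delta=2h$ and $c+h^2=4C^2$. Setting $A=h+2C$ and $B=h-2C$ gives (1).

In the other cases, $m$ is odd and $H=h+CJ(t)$, where
$$\frac{\D J}{\D t}=k(t^2-1)^{(m-1)/2}t^n.$$
Set
$$F=J^2-(t^2-1)^mt^{2n},\qquad R=\frac{G}{2C}\big((a\sinh w)'-\sinh w\big).$$
Then \eqref{hazz} becomes
\begin{equation}\label{final}
\delta CR=c+h^2+2hCJ+C^2F.
\end{equation}
Let $U$ be the polynomial with $\sinh w=U(t)\sinh(w/k)$. By \eqref{aform},
$$R=\tfrac12(t^2-1)^{(m+1)/2}\,t^n\Big[\frac1k\frac{\D}{\D t}\Big(\big(t-\frac{n}{kt}\big)U\Big)-U\Big].$$
Writing $\sigma=t^2-1$, we obtain:
{\small
$$\begin{array}{c|c|c|c}
(m,n)&J&F&R\\ \hline
(1,0)&t&1&0\\[2pt]
(1,2)&t^3&t^4&\frac19(1-t^4)\\[2pt]
(1,-2)&t^{-1}&t^{-4}&1-t^{-4}\\[2pt]
(3,0)&t^3-3t&4-3\sigma^2&\frac13\sigma^2\\[2pt]
(3,-2)&t+t^{-1}&4+\sigma^2t^{-4}&-\sigma^2t^{-4}\\[2pt]
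(5,-2)&t^3-6t-3t^{-1}&64-\sigma^3(7t^2+1)t^{-4}&\frac19\sigma^3(7t^2+1)t^{-4}\\[2pt]
(3,2)&t^5-\frac53t^3&-\frac13t^8-\frac29t^6+t^4&\frac1{25}(12t^8-22t^6+9t^4+1)\\[2pt]
(3,1)&\sigma^2&-\sigma^3&\frac12(\sigma^3+\sigma^2)
\end{array}$$}
In all rows but the last, $J$ is odd in $t$ while $F$ and $R$ are even, so \eqref{final} forces $h=0$. For $(3,2)$, the coefficients of $t^8$ and $t^6$ then show that there is no solution. In the first six rows, \eqref{final} holds precisely for the values of $c$ and $\delta$ in Table \ref{table}, except that $\delta$ is arbitrary for $(1,0)$, where it can be absorbed in $A_1$. In the last row, \eqref{final} is equivalent to $\delta=-2C$, $h=-C/2$ and $c=-h^2$.

It remains to find $\cK$. By \eqref{aform}, the function $\sinh\nu w$ solves $(aS)'=\nu S$ for $\nu=2/k$ and, if $n=0$, also for $\nu=1/k$. So the stated pairs lie in $\cK$. If $n=0$, they span it, by Proposition \ref{kernel}. If $n\neq0$, then $a$ has the two distinct non-zero residues $m,n$. By the proof of Lemma \ref{mero}, every non-zero eigenvalue $\nu$ then satisfies $2/\nu=m+n$. The eigenspace is a line, since it contains no non-zero element with $\alpha\beta=0$. Lemma \ref{periodic} completes the proof.
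\end{proof}

We can now prove Theorem \ref{main}.

\begin{proof}
By Propositions \ref{cones} and \ref{kernel}, near a generic point, a surface outside the four classical classes has $a'\neq0$ and $\dim\cK\geq2$. So Theorem \ref{explicit} applies. Its case (2) gives case (2) of Theorem \ref{main}. In its case (1), eliminating $w$ gives
$$H^2-c=(A+B)H+(A-B)G,$$
which is \eqref{parabola}. As $a$ is not constant, the real functions $H$ and $G$ are linearly independent, so $A$ and $B$ are real.

We turn to existence. In each case we first choose an interval, parallel to the real axis, on which $H$ and $G$ are real. In case (1), take any real $A>B$ with $AB=-c$, and $w$ real. In case (2) with $c<0$, take $C$ and $w$ real. In case (2) with $c>0$ and $n$ even, take $C$ imaginary and $w/k\in\R+\pi i/2$. In case (2), choose the sign of $C$ so that $G>0$ on a subinterval.

Translate this interval to the real axis. Then \eqref{linear} has real coefficients and a complex solution, hence a real solution, and $\cK$ is spanned by real pairs. Some real $(P,Q)\in\cK$ has $P(X_0)+Q(Y_0)\neq0$ at some point, because $\dim\cK\geq2$. Adding suitable multiples of $(P,Q)$ and of $(1,-1)$, we get a solution with $p(X_0),q(Y_0)>0$.

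This positivity is an open condition on the real affine space of solutions. The Bonnet condition defines a proper affine subspace, since $T$ has the eigenvalue $2/k\notin\{0,1\}$ on $\cK$. We thus obtain surfaces which are not Bonnet. Their mean curvature varies along both families of curvature lines, and $k_1k_2\not\equiv0$, so they belong to none of the other classical classes.
\end{proof}

\begin{corollary}
Suppose that an umbilic-free isothermic surface in a space-form satisfies a non-trivial linear relation between $k_1k_2$, $H$ and $1$. Near each point of an open dense subset, it has constant mean curvature, or is a surface of revolution or a cone, or is flat.
\end{corollary}
\begin{proof}
If $H$ is not constant, then $(H-h)^2-G^2$ is constant for some $h$, so $G''=G$. Outside the surfaces of revolution and the cones, $a$ is not constant, and so $G=C\sinh w$ after a translation. By \eqref{eigen}, $\dim\cK=3$. We are in the first row of Table \ref{table}, where $K=0$.
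\end{proof}

\section{Exceptional tori in the $3$-sphere}

\subsection{Doubly periodic fundamental forms}

Let $c=1$ and set $\varphi(z)=(z-1)(2-z)$. The function $|\varphi(z)|/z^4$ has exactly one critical point on each of the intervals $(1,2)$ and $(2,\infty)$. These are non-degenerate maxima, at
$$z_1=\frac{9-\sqrt{17}}{4},\qquad z_2=\frac{9+\sqrt{17}}{4}.$$
Denote the maximal values by $M_1^2,M_2^2$, with $M_j>0$. Choose $\varepsilon_j\in(0,M_j)$ and set
$$A=\frac{\varepsilon_2}{\varepsilon_1},\qquad B=-\frac1A,\qquad\mu=\sqrt{A-B},\qquad\alpha=\sqrt{\varepsilon_1\varepsilon_2},$$
as well as $\Phi(z)=(z-\alpha)(2\alpha-z)$. Consider the equations
\begin{equation}\label{osc}
\xi'^2=\Phi(\xi)+B\xi^4,\qquad\eta'^2=-\Phi(\eta)-A\eta^4.
\end{equation}
For $z=\xi/\alpha\in(1,2)$ and $z=\eta/\alpha\in(2,\infty)$ they read
$$z'^2=|\varphi(z)|-\varepsilon_j^2z^4,$$
with $j=1$ and $j=2$, respectively. So they have non-constant periodic analytic solutions $\xi(x)\in(\alpha,2\alpha)$ and $\eta(y)\in(2\alpha,\infty)$.

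With $\xi=e^X$ and $\eta=e^Y$, these are data of case (1) of Theorem \ref{explicit}, for $\Psi(X)=e^{-2X}\Phi(e^X)$. Writing $D=\xi-\eta$, which never vanishes, we have
\begin{equation}\label{data}
E=\frac{D^2}{\mu^2},\qquad k_1=B+\frac{\mu^2\eta^2}{D^2},\qquad k_2=A-\frac{\mu^2\xi^2}{D^2},\qquad G=\frac{\mu^2\xi\eta}{D^2}>0.
\end{equation}
The Gauss and Codazzi equations hold where $\xi'\eta'\neq0$, hence everywhere. So \eqref{data} defines an analytic umbilic-free isothermic immersion $f:\R^2\to S^3\subset\R^4$ satisfying \eqref{parabola}. It is not Bonnet, by Proposition \ref{kernel}, and as before it belongs to none of the other classical classes.

\subsection{The monodromy}

Translation by the least period of $\xi$ preserves both fundamental forms, so it acts on $f$ and on its frame through some $R_1\in\mathrm{SO}(4)$. Likewise, the least period of $\eta$ gives $R_2\in\mathrm{SO}(4)$.

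\begin{proposition}\label{angles}
There is an orthogonal splitting $\R^4=\Pi_1\oplus\Pi_2$ into planes such that $R_j$ is the identity on $\Pi_j^\perp$ and rotates $\Pi_j$ through the angle
\begin{equation}\label{theta}
\theta_j(\varepsilon_j)=\int\frac{\varepsilon_jz^2\,\D z}{|\varphi(z)|\sqrt{|\varphi(z)|-\varepsilon_j^2z^4}}.
\end{equation}
The integral is taken over the interval containing $z_j$ on which the radicand is positive.
\end{proposition}
\begin{proof}
Write $f_x=(D/\mu)e_1$ and $f_y=(D/\mu)e_2$. Let $N$ be the unit normal and set
$$Z_A=N+Af,\qquad Z_B=N+Bf.$$
The vectors $e_1,e_2,Z_A,Z_B$ are orthogonal, with $|Z_A|^2=A\mu^2$ and $|Z_B|^2=\mu^2/A$. By \eqref{data},
$$\partial_ye_1=\frac{\xi'}{D}e_2,\quad\partial_yZ_A=\frac{\mu\xi^2}{D}e_2,\quad
\partial_xe_2=-\frac{\eta'}{D}e_1,\quad\partial_xZ_B=-\frac{\mu\eta^2}{D}e_1.$$
Hence the vectors
$$r=\xi'Z_A-\mu\xi^2e_1,\qquad s=\eta'Z_B-\mu\eta^2e_2$$
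depend only on $x$ and only on $y$, respectively. Moreover, $r(x)\perp s(y)$ for all $x,y$. By \eqref{osc}, $|r|^2=A\mu^2\Phi(\xi)$.

We compute the speed of $r/|r|$. Set
$$v=\eta'e_2+\frac{A\eta^2}{\mu}Z_B,\qquad\kappa=2\xi-\frac{\xi^2}{D}.$$
Then $|v|^2=-\Phi(\eta)$, and the remaining frame equations give
$$\partial_xZ_A=\mu\kappa e_1,\qquad\partial_xe_1=\frac vD-\frac{\kappa}{A\mu}Z_A.$$
Write $\Phi,\Phi'$ for the values at $\xi$. Using \eqref{osc}, we find
$$r'=\frac{\xi'}{D}\,r+\Big(\frac{\Phi'}{2}-\frac{\Phi}{D}\Big)Z_A-\frac{\mu\xi^2}{D}\,v.$$
The component of $Z_A$ orthogonal to $r$ has squared length $\mu^2\xi^4/\Phi$, and $v$ is orthogonal to both $r$ and $Z_A$. Also $\Phi(\eta)=\Phi-D\Phi'+\frac12D^2\Phi''$. So the component of $r'$ orthogonal to $r$ has squared length
$$\mu^2\xi^4\Big[\frac1\Phi\Big(\frac{\Phi'}{2}-\frac\Phi D\Big)^2-\frac{\Phi(\eta)}{D^2}\Big]
=\mu^2\xi^4\,\frac{\Phi'^2-2\Phi\Phi''}{4\Phi}=\frac{\mu^2\xi^4\alpha^2}{4\Phi}.$$
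Thus $r/|r|$ has speed $\varepsilon_1\xi^2/(2\Phi(\xi))>0$.

Now interchange $x$ with $y$, $\xi$ with $\eta$ and $A$ with $-B$, and change the signs of $N$, $\mu$ and $\Phi$. This preserves \eqref{osc} and \eqref{data} and sends $r$ to $-s$. So $s/|s|$ has speed $\varepsilon_2\eta^2/(2|\Phi(\eta)|)>0$.

The values of $r$ and of $s$ therefore span orthogonal subspaces $\Pi_1$ and $\Pi_2$, each of dimension at least $2$, and hence exactly $2$. The isometry $R_1$ fixes every $s(y)$ and advances $r$ by one period. It is thus the identity on $\Pi_2$, and it rotates $\Pi_1$ through the integral of the speed of $r/|r|$ over a period. This integral is \eqref{theta}. The same argument applies to $R_2$.
\end{proof}

We conclude with the proof of Theorem \ref{tori}.

\begin{proof}
Each $\theta_j$ is a continuous function of $\varepsilon_j$ alone. We show that it is not constant.

As $\varepsilon_j\to M_j$, the oscillation shrinks to $z_j$. Its period tends to that of the linearised equation, which gives
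$$\theta_j\to\pi\Big(\varphi(z_j)+\frac{6\varphi(z_j)^2}{z_j^2}\Big)^{-1/2}
=\frac{4\pi}{\sqrt{17+(-1)^j\,3\sqrt{17}}}.$$

Let now $\varepsilon_j\to0$. Near a zero $z_0$ of $\varphi$, where $|\varphi'(z_0)|=1$, substitute $u=|\varphi|/(\varepsilon_j^2z^4)$. We see that an end of the interval of integration which tends to $z_0$ contributes
$$\int_1^\infty\frac{\D u}{u\sqrt{u-1}}=\pi$$
in the limit. The rest of the integral, including the far end when $j=2$, is $O(\varepsilon_j\log(1/\varepsilon_j))$. Hence $\theta_1\to2\pi$ and $\theta_2\to\pi$. These values differ from the previous limits.

So the range of $(\theta_1,\theta_2)$ contains an open rectangle. Whenever both angles lie in $2\pi\mathbb{Q}$, the rotations $R_1,R_2$ have finite order, and $f$ descends to an immersed torus. Congruent tori have the same rotation angles, up to order, sign and multiples of $2\pi$. So we obtain infinitely many congruence classes.

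Finally, a one-parameter group of symmetries acts on the torus conformally, hence by translations of $(x,y)$. It preserves $E$ and $G$, hence $\xi-\eta$ and $\xi\eta$, and hence $\xi$ and $\eta$. As neither of these is constant, the group is trivial.
\end{proof}

\begin{remark}
The relation \eqref{parabola} is elliptic along these tori. Indeed, the partial derivatives of $H^2-Ak_1-Bk_2$ with respect to $k_1$ and $k_2$ have product $(H-A)(H-B)=\mu^2G>0$. The identities $(f,r)=A\xi'$ and $(f,s)=B\eta'$ show that all curvature lines are spherical.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Bernstein} H. Bernstein, \emph{Non-special, non-canal isothermic tori with spherical lines of curvature}, Trans. Amer. Math. Soc. \textbf{353} (2001).

\bibitem{BE} A. I. Bobenko and U. Eitner, \emph{Painlev\'e equations in the differential geometry of surfaces}, Lecture Notes in Math. \textbf{1753}, Springer, 2000.

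\bibitem{Bonnet} O. Bonnet, \emph{M\'emoire sur la th\'eorie des surfaces applicables sur une surface donn\'ee}, J. \'Ecole Polytech. \textbf{42} (1867).

\bibitem{Cartan} \'E. Cartan, \emph{Sur les couples de surfaces applicables avec conservation des courbures principales}, Bull. Sci. Math. \textbf{66} (1942).

\bibitem{CL} W. Chen and H. Li, \emph{Bonnet surfaces and isothermic surfaces}, Results Math. \textbf{31} (1997).

\bibitem{Chern} S. S. Chern, \emph{Deformation of surfaces preserving principal curvatures}, in: Differential geometry and complex analysis, Springer, 1985.

\bibitem{Demartres} G. Demartres, \emph{D\'etermination des surfaces $(W)$ \`a lignes de courbure isothermes}, Ann. Fac. Sci. Toulouse (2) \textbf{4} (1902).

\bibitem{Graustein} W. C. Graustein, \emph{Applicability with preservation of both curvatures}, Bull. Amer. Math. Soc. \textbf{30} (1924).

\bibitem{Willgrod} H. Willgrod, \emph{\"Uber Fl\"achen, welche sich durch ihre Kr\"ummungslinien in unendlich kleine Quadrate theilen lassen}, Dissertation, G\"ottingen, 1883.

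\end{thebibliography}

\end{document}
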